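\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bi}{{\bf i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\eqD}{\stackrel{\mathcal{D}}{=}}

\begin{document}

\begin{center}
{\LARGE Coupling weighted branching processes at arbitrary depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper considers a sequence of weighted branching processes with nonnegative weights whose generic branching vectors converge in the Kantorovich-Rubinstein distance. Chen and Olvera-Cravioto showed that the normalized weight of generation $j_n$ converges to the endogenous fixed point of the limiting smoothing transformation, provided $j_n$ times the distance tends to zero. We remove the restriction on $j_n$. If the martingale limit is nonzero, convergence holds for every $j_n\to\infty$ after division by a deterministic factor $a_n$. We give a necessary and sufficient condition for $a_n\to1$, and we compute $a_n$ under classical moment conditions. We also treat vanishing martingale limits, including the boundary case. There the fixed point is stable under all perturbations exactly when the terms of the martingale have a divergent sum with positive probability.
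\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic fixed-point equation (SFPE)
\begin{equation}\label{eq:SFPE}
R\eqD\sum_{i=1}^N C_iR_i+Q,
\end{equation}
in which the weights $C_i$ are nonnegative, $N$ may be infinite, and the $R_i$ are i.i.d.\ copies of $R$, independent of $(Q,N,C_1,C_2,\dots)$. We concentrate on its homogeneous form, where the solution of interest is the limit $\W$ of the normalized total weight of the $j$th generation of a weighted branching process. In applications to random graphs the branching vector depends on the size $n$ of the graph, and the generation $j_n$ grows with $n$. One then needs to know whether the $n$th process, observed at depth $j_n$, is still described by $\W$.

For a single branching vector much is known. Conditions for $\W$ to be nonzero were found by Biggins \cite{B77} and Lyons \cite{Ly}, and in full generality by Alsmeyer and Iksanov \cite{AI}. The solutions of the homogeneous equation are described in \cite{DL,ABM}. When $\W=0$, a different, Seneta-Heyde, normalization was obtained by Biggins and Kyprianou \cite{BK} away from the boundary case. The boundary case is treated in \cite{AS} and \cite{BM} under $L\log L$-type conditions, for an associated random walk that has finite variance or is attracted to a stable law, respectively.

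For a varying branching vector, the closest result is due to Chen and Olvera-Cravioto \cite[Theorem 4.3]{CO}. If $\mu_n$ and $\mu$ are the laws of the branching vectors and $d_1$ is the Kantorovich-Rubinstein distance, they prove convergence to $\W$ under the condition
\begin{equation}\label{eq:CO}
j_n\,d_1(\mu_n,\mu)\to0.
\end{equation}
A uniform $L\log L$ condition is used as a sufficient condition by Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH}, for the $n$-dependent branching processes that arise in first passage percolation. Regularity of the martingale limit along particular parametrized families is studied in \cite{B92,MM}.

Our main result, Theorem \ref{T.Main}, assumes only that $d_1(\mu_n,\mu)\to0$ and $j_n\to\infty$. It shows that, when $\W$ is nonzero, all the error accumulated over $j_n$ generations amounts to one deterministic factor $a_n$. It also gives an explicit necessary and sufficient condition for $a_n\to1$, that is, for the convergence obtained in \cite{CO}. Theorem \ref{T.Size} evaluates $a_n$ when that condition fails. Theorem \ref{T.SH} covers the case $\W=0$, including the boundary case, with no variance or $L\log L$ assumption. We are not aware of earlier results of these three kinds for a varying branching vector. The main tool is an estimate on Laplace transforms that is uniform in the depth (Proposition \ref{P.Uniform}). It replaces the bounds of \cite{CO}, which grow linearly with the depth.

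Several ingredients are borrowed. The analysis of Laplace transforms through an associated random walk goes back to \cite{DL}. The use of multiplicative martingales to identify limits follows \cite{BK,ABM}, and that of weak limits along subsequences is in the spirit of \cite{Cohn}. The link with perpetuities comes from \cite{Ly,AI}, and the function $J$ below from \cite{Er,GM,AI}.

Section \ref{S.WBP} introduces the weighted branching process, and Section \ref{S.KR} the distance and the coupling. The main results are stated in Section \ref{S.Main} and applied in Section \ref{S.App} to weighted branching trees and to the configuration model. Section \ref{S.Proofs} collects the proofs.

\section{Weighted branching processes}\label{S.WBP}

Let $U$ be the set of finite sequences $\bi$ of positive integers, including the root $\emptyset$. Write $|\bi|$ for the length of $\bi$ and $\bi|k$ for its first $k$ entries. As in \cite{CO}, we put $B_i=C_i1(N\ge i)$ and call $(Q,B_1,B_2,\dots)$ the generic branching vector. We always assume that $B_i\ge0$, $E[|Q|]<\infty$ and $\rho=E[\sum_iB_i]\in(0,\infty)$.

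Attach i.i.d.\ copies $(Q_\bi,B_{(\bi,1)},B_{(\bi,2)},\dots)$ of this vector to the nodes $\bi\in U$. Set $\Pi_\emptyset=1$, $\Pi_{(\bi,r)}=\Pi_\bi B_{(\bi,r)}$, and
$$W^{(j)}=\sum_{|\bi|=j}\Pi_\bi Q_\bi,\qquad R^{(k)}=\sum_{j=0}^kW^{(j)}.$$

\subsection{The special endogenous solution}

The normalized quantities are
$$T_i=\frac{B_i}{\rho},\qquad S=\sum_iT_i,\qquad L_\bi=\frac{\Pi_\bi}{\rho^{|\bi|}},\qquad M^{(j)}=\sum_{|\bi|=j}L_\bi,$$
and $S_\bi$ is the copy of $S$ at node $\bi$. The process $\{M^{(j)}\}$ is a nonnegative martingale of mean one. Its a.s.\ limit $\W$ is the special endogenous solution of
\begin{equation}\label{eq:Hom}
\W\eqD\sum_iT_i\W_i.
\end{equation}
Throughout we assume that
\begin{equation}\label{eq:NT}
P(T_i\in\{0,1\}\text{ for all }i)<1.
\end{equation}
This excludes only critical Galton-Watson processes, the single line of descent among them.

\subsection{The associated random walk}

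Define the law of a pair $(\xi,\sigma)$ by
$$E[f(\xi,\sigma)]=E\Big[\sum_{i:T_i>0}T_i\,f(-\log T_i,\log S)\Big].$$
Then $-\xi\le\sigma$, and \eqref{eq:NT} says that $\xi$ is not a.s.\ zero. Let $(\xi_k,\sigma_k)$, $k\ge1$, be i.i.d.\ copies of the pair, and let $V_k=\xi_1+\dots+\xi_k$, $V_0=0$. Induction on $j$ gives the many-to-one formula: for $F\ge0$,
\begin{equation}\label{eq:MTO}
E\Big[\sum_{|\bi|=j}L_\bi\,F\big((-\log L_{\bi|k},\log S_{\bi|k-1})_{1\le k\le j}\big)\Big]=E\big[F\big((V_k,\sigma_k)_{1\le k\le j}\big)\big].
\end{equation}
For $\theta\in[0,1)$ and $x>0$ put
$$m(\theta)=E\Big[\sum_{i:T_i>0}T_i^\theta\Big]=E[e^{(1-\theta)\xi}],\qquad A(x)=E[\xi^+\wedge x],\qquad J(x)=\frac{x}{A(x)},$$
with $J=\infty$ if $A=0$. The function $J$ is nondecreasing and $J(x)/x$ is nonincreasing, so $J$ is subadditive. If $0<E[\xi^+]<\infty$, then $J(x)$ is of order $x$ for large $x$.

\section{The Kantorovich-Rubinstein distance}\label{S.KR}

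For two laws on the space of summable sequences, $d_1$ is the infimum of $E[\|{\bf X}-{\bf Y}\|_1]$ over all their couplings $({\bf X},{\bf Y})$; see \cite{Vi}. Let $\mu$ be the law of $(Q,B_1,B_2,\dots)$, and let $\mu_n$ be the law of another branching vector $(Q^{(n)},B_1^{(n)},B_2^{(n)},\dots)$. Objects built from $\mu_n$ carry the index $n$, as in $\rho_n$, $J_n$, $S^{(n)}$ and $W^{(n,j)}$. From now on we assume that
$$d_1(\mu_n,\mu)\to0.$$

Fix any couplings for which $\mathcal E_n=E[|Q^{(n)}-Q|+\sum_i|B^{(n)}_i-B_i|]\to0$, and realize them on one probability space. Attach an independent copy of the whole family of vectors to each node of $U$. Let $\F_k$ be generated by the copies at the nodes $|\bi|<k$. Convergence in probability and in $L^1$ refer to this construction. Convergence in $L^1$ implies convergence of the laws in $d_1$.

We have $|\rho_n-\rho|\le\mathcal E_n$ and $E[\sum_i|T^{(n)}_i-T_i|]\le2\mathcal E_n/\rho$. Exchanging one factor at a time, as in \cite[Proposition 4.1]{CO}, gives
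\begin{equation}\label{eq:Fixed}
E\Big[\sum_{|\bi|=k}|L^{(n)}_\bi-L_\bi|\Big]\le\frac{2k\,\mathcal E_n}{\rho}.
\end{equation}
By dominated convergence, $(\xi^{(n)},\sigma^{(n)})\Rightarrow(\xi,\sigma)$, where $\Rightarrow$ denotes weak convergence. In particular $A_n(x)\to A(x)$ for each $x$.

\section{Main Results}\label{S.Main}

We first state two bounds that do not deteriorate with the depth, and then the limit theorems that follow from them.

\subsection{Bounds that are uniform in the depth}

Write $u_j(\lambda)=1-E[e^{-\lambda M^{(j)}}]$ and $u_{n,j}(\lambda)=1-E[e^{-\lambda M^{(n,j)}}]$. The first bound requires that the limiting walk satisfy
\begin{equation}\label{eq:H}
\limsup_{k\to\infty}V_k=\infty\quad\text{a.s.}
\end{equation}
This is automatic when $P(\W>0)>0$, by Lemma \ref{L.Basic}.

\begin{prop}\label{P.Uniform}
Suppose that \eqref{eq:H} holds, and let $\varepsilon\in(0,1)$.
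\begin{itemize}
\item[(a)] For each $t>0$ there are $\delta>0$ and $n_0$ such that, whenever $n\ge n_0$, $j\ge0$, $\lambda>0$ and $u_{n,j}(\lambda)\le\delta$,
$$\left|\frac{u_{n,j}(t\lambda)}{u_{n,j}(\lambda)}-t\right|\le\varepsilon\qquad\text{and}\qquad u_{n,j+1}(\lambda)\ge(1-\varepsilon)u_{n,j}(\lambda).$$
\item[(b)] There is $n_1$ such that $(1-\varepsilon)u_{n,j}(\lambda)\le u_{n,j+1}(\lambda)\le u_{n,j}(\lambda)$ for all $n,j\ge n_1$ and all $\lambda>0$.
\end{itemize}
\end{prop}

The second bound holds for every branching vector, and is a finite-depth form of the arguments in \cite{Ly,AI}. Let
$$\eta_k=\sigma_{k+1}-V_k,\qquad\eta^*_j=\max_{0\le k<j}\eta_k,\qquad\Sigma_j=\sum_{k=0}^{j-1}e^{\eta_k}.$$

\begin{prop}\label{P.Spine}
For all $j\ge1$ and $\lambda,K>0$,
$$\lambda E[e^{-\lambda\Sigma_j}]\le u_j(\lambda)\le\lambda P(\eta^*_j\le K)+e^{-K}.$$
\end{prop}

\subsection{Convergence to the special endogenous solution}

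The condition that takes the place of \eqref{eq:CO} is
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{n\to\infty}\Lambda_n(K)=0,\qquad
\Lambda_n(K)=E\Big[S^{(n)}\big(j_n\wedge J_n(\log S^{(n)})\big)1(\log S^{(n)}>K)\Big].
\end{equation}

\begin{theo}\label{T.Main}
Let $j_n\to\infty$ be any sequence of integers.
\begin{itemize}
\item[(a)] If $\W=0$ a.s., then $W^{(n,j_n)}/\rho_n^{j_n}\toP0$.
\item[(b)] If $P(\W>0)>0$, then for all large $n$ the equation $E[e^{-M^{(n,j_n)}/a_n}]=E[e^{-\W}]$ has a unique solution $a_n>0$. These numbers satisfy $\limsup a_n\le1$, and
$$\frac{W^{(n,j_n)}}{a_n\rho_n^{j_n}}\toP E[Q]\,\W.$$
\item[(c)] In case (b), $a_n\to1$ if and only if \eqref{eq:UI} holds, and then $W^{(n,j_n)}/\rho_n^{j_n}\to E[Q]\,\W$ in $L^1$. If $E[Q]\ne0$, condition \eqref{eq:UI} is also necessary for $W^{(n,j_n)}/\rho_n^{j_n}\Rightarrow E[Q]\,\W$.
\end{itemize}
\end{theo}

The corresponding statement in \cite{CO} assumes \eqref{eq:CO} and $Q^{(n)}=Q\equiv1$. Since $J_n(x)\le x/A_n(1)$ for $x\ge1$, condition \eqref{eq:UI} holds for \emph{every} sequence $j_n$ as soon as $S^{(n)}\log^+S^{(n)}$ is uniformly integrable, however slowly $d_1(\mu_n,\mu)$ tends to zero. For supercritical Galton-Watson processes, \eqref{eq:UI} is the uniform integrability of $N^{(n)}(j_n\wedge\log^+N^{(n)})$.

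The next theorem measures $a_n$ under the classical conditions of \cite{B77,Ly}, which imply that $P(\W>0)>0$.

\begin{theo}\label{T.Size}
Suppose that $\gamma=E[\xi]\in(0,\infty)$ and $E[S\log^+S]<\infty$. For $j_n\to\infty$ put
$$\Delta_n=E\big[S^{(n)}(\log^+S^{(n)}\wedge\gamma j_n)\big]-E[S\log^+S].$$
\begin{itemize}
\item[(a)] We have $\liminf\Delta_n\ge0$ and $a_n\ge1-\Delta_n/\gamma+o(1)$.
\item[(b)] If $\{(\xi^{(n)})^+\}$ is uniformly integrable, then $a_n\le e^{-\Delta_n/\gamma}+o(1)$.
\item[(c)] If $\{\xi^{(n)}\}$ is uniformly integrable, then $a_n=e^{-\Delta_n/\gamma}+o(1)$.
\end{itemize}
\end{theo}

Part (b) applies when $E[N^{(n)}]$ is bounded, and part (c) when, in addition, the weights are uniformly bounded. As an example, take $Q^{(n)}\equiv1$ and unit weights. Let $N^{(n)}=2+2^{j_n}$ with probability $t2^{-j_n}/j_n$, and $N^{(n)}=2$ otherwise. Then $\W=1$, $j_nd_1(\mu_n,\mu)=t$ and $a_n\to e^{-t/2}$. So \eqref{eq:CO} cannot be relaxed to $j_nd_1(\mu_n,\mu)=O(1)$.

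We may also allow $j_n=\infty$, with $M^{(n,\infty)}$ the martingale limit for $\mu_n$. This yields the exact condition for continuity of the special endogenous solution. Part (b) below complements \cite[Theorem 4.4]{CO}, which concerns $\rho<1$.

\begin{cor}\label{C.Main}
Suppose that $P(\W>0)>0$, and let $j_n\in\mathbb N\cup\{\infty\}$ tend to infinity.
\begin{itemize}
\item[(a)] $M^{(n,j_n)}\to\W$ in $L^1$ if and only if \eqref{eq:UI} holds. In that case $\sup_{j\le j_n}|M^{(n,j)}-M^{(j)}|\toP0$.
\item[(b)] If \eqref{eq:UI} holds, $\rho\ge1$, and $b_n=\sum_{j\le j_n}\rho_n^j<\infty$, then $R^{(n,j_n)}/b_n\to E[Q]\,\W$ in $L^1$.
\end{itemize}
\end{cor}

\subsection{Convergence when the martingale limit vanishes}

If $\W=0$, equation \eqref{eq:Hom} may still have a nonzero solution. Whether that solution is stable depends on the series $\sum_jM^{(j)}$.

\begin{theo}\label{T.SH}
Suppose that $m(\theta)<\infty$ for some $\theta\in[0,1)$ and that $E[\xi]\ge0$. Then \eqref{eq:Hom} has a nonzero endogenous solution $\Y\ge0$, whose law is unique up to scale, with the following properties.
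\begin{itemize}
\item[(a)] Assume that $P(\sum_jM^{(j)}=\infty)>0$, or that $\limsup_nm_n(\theta')<\infty$ for some $\theta'\in[0,1)$. Then for every $j_n\to\infty$ there are constants $a_n>0$ such that
$$\frac{W^{(n,j_n)}}{a_n\rho_n^{j_n}}\toP E[Q]\,\Y.$$
\item[(b)] If $\sum_jM^{(j)}<\infty$ a.s., there are laws $\mu_n$ with $d_1(\mu_n,\mu)\to0$ such that $M^{(n,n)}/a_n\Rightarrow\Y$ fails for every choice of constants $a_n>0$.
\end{itemize}
\end{theo}

\begin{remarks}\rm
(i) The uniqueness of $\Y$ is due to \cite{ABM}. For $\mu_n=\mu$, part (a) gives a Seneta-Heyde norming in the boundary case $E[\xi]=0$ under the sole assumption $m(\theta)<\infty$. The results of \cite{AS,BM} need other moment conditions, but they do not need this one, and their constants are explicit while ours are not.

(ii) Case (b) occurs. Take a Galton-Watson process with mean $\rho>1$ and $E[N1(N>x)]\ge(\log x)^{-1/2}$ for large $x$. Delete each family of size above $K\rho^k$ whose parent is in generation $k$. The probability that anything is deleted is at most $\sum_k\rho^kP(N>K\rho^k)=O(1/K)$. After the deletion, the mean of $M^{(j)}$ is $O(e^{-c\sqrt j})$ for some $c>0$, which is summable.

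(iii) When the walk $V_k$ drifts to $-\infty$ we obtain only Theorem \ref{T.Main}(a).
\end{remarks}

\section{Applications}\label{S.App}

\subsection{Weighted branching trees}

In the weighted branching trees of \cite{CO}, each node carries a copy of a vector $(Q,N,C)$. Here $C\ge0$ is the weight of the node itself, and it may depend on $(Q,N)$. The number $N_\emptyset$ of children of the root may have a different law. Write $\widehat W^{(j)}$ for the sum of $\Pi_\bi Q_\bi$ over generation $j$ of such a tree. Let $\mu$ be the law of
\begin{equation}\label{eq:Tree}
(CQ,\ C1(N\ge1),\ C1(N\ge2),\dots),
\end{equation}
so that $\rho=E[NC]$. Define $\widehat W^{(n,j)}$ and $\mu_n$ in the same way from $(Q^{(n)},N^{(n)},C^{(n)})$.

\begin{theo}\label{T.Tree}
Suppose that $d_1(\mu_n,\mu)\to0$, $N_\emptyset^{(n)}\Rightarrow N_\emptyset<\infty$ and $j_n\to\infty$. Let $Y=\W$ if these laws satisfy the hypotheses of Theorem \ref{T.Main}(b), or $Y=\Y$ if they satisfy those of Theorem \ref{T.SH}(a). With the corresponding constants $a_n$,
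$$\frac{\widehat W^{(n,j_n+1)}}{a_n\rho_n^{j_n}}\Rightarrow E[CQ]\sum_{r=1}^{N_\emptyset}Y_r,$$
where the $Y_r$ are i.i.d.\ copies of $Y$, independent of $N_\emptyset$.
\end{theo}

When $Y=\W$, Theorems \ref{T.Main}(c) and \ref{T.Size} describe $a_n$. Unlike in \cite{CO}, the limiting weight $C$ need not be independent of $(Q,N)$.

\subsection{The configuration model}

Let $D,D_1,D_2,\dots$ be i.i.d.\ degrees with $E[D^2]<\infty$ and $\rho=E[D(D-1)]/E[D]>1$. The exploration of the configuration model with degrees $D_1,\dots,D_n$ is usually compared with a delayed Galton-Watson process $Z^{(n,j)}$. Its root has the empirical degree law, with mean $\rho_n^*$. Every other node has $k$ children with probability $\sum_{i\le n}D_i1(D_i=k+1)/\sum_{i\le n}D_i$, with mean $\rho_n$. Let $Z^{(j)}$ be the process with the limiting laws, and let $\rho^*=E[D]$.

\begin{theo}\label{T.CM}
For almost every degree sequence, the following statements hold conditionally on the degrees.
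\begin{itemize}
\item[(a)] For every $j_n\to\infty$ there are $a_n>0$ with $Z^{(n,j_n+1)}/(a_n\rho_n^{j_n})\Rightarrow\sum_{r=1}^D\Y_r$. Here the $\Y_r$ are i.i.d.\ copies of the solution $\Y$ for the limiting offspring law, independent of $D$.
\item[(b)] If $E[D^2\log^+D]<\infty$, the processes can be coupled so that
$$\sup_{j\ge1}\left|\frac{Z^{(n,j)}}{\rho_n^*\rho_n^{j-1}}-\frac{Z^{(j)}}{\rho^*\rho^{j-1}}\right|\toP0.$$
\end{itemize}
\end{theo}

In \cite[Theorem 5.3 and Lemma 5.4]{CO}, the convergence in (b) is obtained for $j\le n^\delta$, with $\delta<\min\{1/2,\epsilon/(2+\epsilon)\}$, when $E[D^{2+\epsilon}]<\infty$. The moment condition in (b) is the one used in \cite{BHH}. Part (a) needs only a finite variance.

\section{Proofs}\label{S.Proofs}

The proofs follow the order of Sections \ref{S.Main} and \ref{S.App}.

\subsection{Bounds that are uniform in the depth}

Each $u_{n,j}$ is concave and strictly increasing, with $u_{n,j}(0)=0$. Hence
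\begin{equation}\label{eq:Concave}
(t\wedge1)u_{n,j}(\lambda)\le u_{n,j}(t\lambda)\le(t\vee1)u_{n,j}(\lambda).
\end{equation}
The branching property and Jensen's inequality for the martingale give
\begin{equation}\label{eq:Rec}
u_{n,j+1}(\lambda)=E\Big[1-\prod_i\big(1-u_{n,j}(\lambda T_i^{(n)})\big)\Big]\le u_{n,j}(\lambda).
\end{equation}
Note also that \eqref{eq:H} implies $m(0)=E[e^\xi]>1$. Otherwise $e^{V_k}$ would be a nonnegative supermartingale, and so a.s.\ bounded.

\begin{proof}[Proof of Proposition \ref{P.Uniform}]
(a) Suppose that the claim is false. Then one of the two conclusions fails along sequences $n_l\to\infty$, $j_l$ and $\lambda_l$ for which $p_l=u_{n_l,j_l}(\lambda_l)\to0$. The functions $g_l(x)=u_{n_l,j_l}(x\lambda_l)/p_l$ are concave and lie between $x\wedge1$ and $x\vee1$. Passing to a subsequence, we may assume that $g_l\to g$ locally uniformly on $(0,\infty)$, and that $T_i^{(n_l)}\to T_i$ a.s.\ for every $i$.

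Keep in \eqref{eq:Rec} only the factors with $i\le r$ and $T_i>0$, and divide by $p_l$. The integrand then converges a.s.\ to the sum of $g(xT_i)$ over these $i$. Applying Fatou's lemma and letting $r\to\infty$, we get
\begin{equation}\label{eq:Super}
g(x)\ge\liminf_{l\to\infty}\frac{u_{n_l,j_l+1}(x\lambda_l)}{p_l}\ge E\Big[\sum_{i:T_i>0}g(xT_i)\Big],\qquad x>0.
\end{equation}
The function $h(y)=e^yg(e^{-y})$ is nondecreasing, and \eqref{eq:Super} gives $h(y)\ge E[h(y+\xi)]$. Thus $h(y+V_k)$ is a nonnegative supermartingale. For $z>0$, stop it when $V_k$ first exceeds $z$, which happens a.s.\ by \eqref{eq:H}. This gives $h(y)\ge h(y+z)$, so $h\equiv h(0)=1$ and $g(x)=x$.

It follows that $g_l(t)\to t$, and that the lower limit in \eqref{eq:Super} equals one at $x=1$. Both conclusions therefore hold for large $l$, a contradiction.

(b) Since $m(0)>1$, there are indices $a\ne b$ with $P(T_aT_b>0)>0$. So there is $\kappa>0$ such that, for all large $n$,
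$$E[(T_a^{(n)}\wedge1)(T_b^{(n)}\wedge1)]\ge\kappa\qquad\text{and}\qquad E[S^{(n)}\wedge1]\ge\kappa.$$
Fix such an $n\ge n_0$, where $n_0$ and $\delta$ come from (a), and put
$$\tau_j=\inf_{\lambda>0}\frac{u_{n,j+1}(\lambda)}{u_{n,j}(\lambda)}\le1.$$
As $u_{n,1}(\lambda)=E[u_{n,0}(\lambda S^{(n)})]$, inequality \eqref{eq:Concave} gives $\tau_0\ge\kappa$.

Given $T^{(n)}$, let $\mathcal N$ count the successes in independent trials with success probabilities $u_{n,j}(\lambda T^{(n)}_i)$, $i\ge1$. Then $P(\mathcal N\ge1)=u_{n,j+1}(\lambda)$. By \eqref{eq:Concave} and \eqref{eq:Rec}, $P(\mathcal N\ge2)\ge\kappa\,u_{n,j+1}(\lambda)^2$. Therefore
\begin{align*}
u_{n,j+2}(\lambda)&\ge E\Big[1-\prod_i\big(1-\tau_ju_{n,j}(\lambda T_i^{(n)})\big)\Big]=E\big[1-(1-\tau_j)^{\mathcal N}\big]\\
&\ge\tau_ju_{n,j+1}(\lambda)+\kappa\tau_j(1-\tau_j)u_{n,j+1}(\lambda)^2.
\end{align*}
In particular $\tau_{j+1}\ge\tau_j$. Use this bound where $u_{n,j+1}(\lambda)>\delta$, and part (a) elsewhere, to obtain
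$$\tau_{j+1}\ge\min\{1-\varepsilon,\ \tau_j+\kappa^2\delta(1-\tau_j)\}.$$
Hence $\tau_j\ge1-\varepsilon$ for all $j\ge1/(\kappa^2\delta\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Spine}]
Since $1-e^{-x}\ge xe^{-x}$, we have $u_j(\lambda)\ge\lambda\sum_{|\bi|=j}E[L_\bi e^{-\lambda M^{(j)}}]$. Given the vectors attached to the nodes $\bi|k$, $k<j$, the mean of $M^{(j)}$ is
$$L_\bi+\sum_{k<j}\big(L_{\bi|k}S_{\bi|k}-L_{\bi|k+1}\big)\le\sum_{k<j}L_{\bi|k}S_{\bi|k}.$$
Jensen's inequality and \eqref{eq:MTO} now give the lower bound.

Let $G=\{\max_{k\le j}M^{(k)}\le e^K\}$, so that $P(G^c)\le e^{-K}$ by Doob's inequality. On $G$ we have $L_\bi S_\bi\le e^K$ for all $|\bi|<j$. So \eqref{eq:MTO} gives $E[M^{(j)}1_G]\le P(\eta^*_j\le K)$. The upper bound follows from $u_j(\lambda)\le\lambda E[M^{(j)}1_G]+P(G^c)$.
\end{proof}

The following facts are known (see \cite{B98,AI}). We include short proofs.

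\begin{lemma}\label{L.Basic}
We have $\max_{|\bi|=k}L_\bi\toP0$. If $P(\W>0)>0$, then $E[\W]=1$ and $V_k\to\infty$ a.s.
\end{lemma}

\begin{proof}
By Markov's inequality and \eqref{eq:MTO},
$$P\Big(\max_{|\bi|=k}L_\bi>\varepsilon\Big)\le P(M^{(k)}>K)+\varepsilon^{-1}P(-\log K\le V_k\le-\log\varepsilon).$$
The first term is at most $1/K$. The second tends to zero as $k\to\infty$, because $\xi$ is not a.s.\ zero.

Next, let $\W_\bi$ be the martingale limit of the subtree at $\bi$. Fatou's lemma gives $\W\ge\sum_{|\bi|=k}L_\bi\W_\bi$, and equality holds because the means agree. So $E[\W|\F_k]=M^{(k)}E[\W]$. Letting $k\to\infty$ gives $\W=\W E[\W]$, hence $E[\W]=1$ if $\W$ is nonzero.

In the upper bound of Proposition \ref{P.Spine}, let $j\to\infty$ and then $K\to\infty$; divide by $\lambda$ and let $\lambda\to0$. This yields $E[\W]\le P(\sup_k\eta_k<\infty)$. Since $\eta_k\ge-V_{k+1}$, the walk is a.s.\ bounded below, so it drifts to $+\infty$.
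\end{proof}

\subsection{Convergence to the special endogenous solution}

Assume \eqref{eq:H}. Let $N_+=\#\{i:T_i>0\}$ and $f(x)=E[1-(1-x)^{N_+}]$ for $0<x\le1$. Since $E[N_+]>1$, the ratio $f(x)/x$ is strictly decreasing and exceeds one near zero. So $f$ has a unique fixed point $p\in(0,1]$, and $f(x)>x$ on $(0,p)$. Every nonzero nonnegative solution of \eqref{eq:Hom} is positive with probability $p$.

The next lemma is the common core of Theorems \ref{T.Main} and \ref{T.SH}.

\begin{lemma}\label{L.Core}
Suppose that \eqref{eq:H} holds, that $j_n\to\infty$, and that one of the following is true:
\begin{itemize}
\item[(D1)] $P(\sum_jM^{(j)}=\infty)>0$;
\item[(D2)] $\limsup_nm_n(\theta)<\infty$ for some $\theta\in[0,1)$.
\end{itemize}
Fix $s\in(0,p)$. For large $n$ there is a unique $a_n>0$ with $u_{n,j_n}(1/a_n)=s$. Every subsequence has a further subsequence along which
$$\frac{M^{(n,j_n)}}{a_n}\toP Y\qquad\text{and}\qquad\frac{W^{(n,j_n)}}{a_n\rho_n^{j_n}}\toP E[Q]\,Y.$$
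Here $Y$ is a finite nonnegative solution of \eqref{eq:Hom}, and $u(\lambda)=1-E[e^{-\lambda Y}]$ satisfies
\begin{equation}\label{eq:Rep}
u(1)=s,\qquad\sum_{|\bi|=k}u(L_\bi)\toP Y\quad(k\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the constants.} Fatou's lemma gives $\liminf f_n(s)\ge f(s)>s$. Since $P(M^{(n,j+1)}>0)=f_n(P(M^{(n,j)}>0))$, induction shows that for large $n$ we have $P(M^{(n,j)}>0)>s$ for all $j$. The function $u_{n,j_n}$ increases continuously from $0$ to this probability, so $a_n$ exists and is unique. Put
$$X_n=M^{(n,j_n)}/a_n,\qquad v_{n,k}(\lambda)=u_{n,j_n-k}(\lambda/a_n).$$
Then
\begin{equation}\label{eq:Dec}
X_n=\sum_{|\bi|=k}L_\bi^{(n)}X_{n,\bi},
\end{equation}
where the $X_{n,\bi}$, $|\bi|=k$, are i.i.d., independent of $\F_k$, and have Laplace transform $1-v_{n,k}$.

{\it Step 2: tightness.} Pass to a subsequence along which $X_n\Rightarrow X$ in $[0,\infty]$. Let $\phi(\lambda)=E[e^{-\lambda X}]$ for $\lambda>0$, $\phi(0)=1$, and $u=1-\phi$. Then $u(1)=s$. By Proposition \ref{P.Uniform}(b), for each fixed $k$ we have $v_{n,k}\to u$ locally uniformly on $(0,\infty)$. So $X_{n,\bi}\Rightarrow X$ for every $\bi$.

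Take $k=1$ in \eqref{eq:Dec}, keep the terms with $i\le r$ and $T_i>0$, and let $n\to\infty$ and then $r\to\infty$. This shows that $X$ stochastically dominates
$$X'=\sum_{i:T_i>0}T_iX_i,$$
where the $X_i$ are i.i.d.\ copies of $X$, independent of the weights. If $q=P(X=\infty)$ were positive, we would get $q\ge f(q)$, which is impossible because $q\le s<p$. So $X$ is finite and $u(0+)=0$.

{\it Step 3: $X\eqD X'$.} Suppose first that (D1) holds and that the two laws differ. Let
$$\chi(\lambda)=E[e^{-\lambda X'}]-\phi(\lambda)=\lambda\int_0^\infty e^{-\lambda y}\big(P(X>y)-P(X'>y)\big)\,dy.$$
Then $\chi(\lambda)/\lambda$ is positive and nonincreasing. The products $\Phi_k(\lambda)=\prod_{|\bi|=k}\phi(\lambda L_\bi)$ satisfy
$$E[\Phi_{k+1}(\lambda)|\F_k]=\prod_{|\bi|=k}(\phi+\chi)(\lambda L_\bi)\ge\Phi_k(\lambda)\Big(1+\sum_{|\bi|=k}\chi(\lambda L_\bi)\Big).$$
So they form a submartingale with values in $[0,1]$, and
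$$E\Big[\sum_k\Phi_k(\lambda)\sum_{|\bi|=k}\chi(\lambda L_\bi)\Big]\le1.$$
Since $\sup_\bi L_\bi\le\sup_kM^{(k)}<\infty$ a.s., it follows that $\sum_kM^{(k)}<\infty$ a.s.\ on the event $\{\lim_k\Phi_k(\lambda)>0\}$. This event has probability at least $\phi(\lambda)$, which tends to one as $\lambda\to0$. This contradicts (D1).

Now suppose that (D2) holds, and take $\beta\in(\theta,1)$. By Proposition \ref{P.Uniform}(a) there is $\delta>0$ such that, for large $n$, $v_{n,1}(\lambda/2)\le2^{-\beta}v_{n,1}(\lambda)$ whenever $v_{n,1}(\lambda)\le\delta$. Choose $\lambda_0>0$ with $u(\lambda_0)<\delta$. Iterating, we get for large $n$ that
$$v_{n,1}(\lambda)\le(2\lambda/\lambda_0)^\beta\qquad\text{for all }\lambda\ge0.$$
By H\"older's inequality,
$$E\Big[\sum_{i>r}(T_i^{(n)})^\beta\Big]\le m_n(\theta)^{\frac{1-\beta}{1-\theta}}\Big(E\Big[\sum_{i>r}T_i^{(n)}\Big]\Big)^{\frac{\beta-\theta}{1-\theta}},$$
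which vanishes as $n\to\infty$ and then $r\to\infty$. Consider the identity $1-v_{n,0}(\lambda)=E[\prod_i(1-v_{n,1}(\lambda T_i^{(n)}))]$. The two bounds show that the factors with $i>r$ are negligible. They also show that each factor with $T_i=0$ tends to one. Passing to the limit gives $\phi(\lambda)=E[\prod_i\phi(\lambda T_i)]$, as required.

{\it Step 4: convergence in probability.} By Step 3, $\Phi_k(\lambda)$ is a bounded martingale with mean $\phi(\lambda)$. Define $Y=-\log\lim_k\Phi_k(1)$. Proposition \ref{P.Uniform}(a) passes to the limit and gives $u(\lambda x)/u(x)\to\lambda$ as $x\to0$. Hence $-\log\phi(\lambda x)\sim\lambda u(x)$. Since $\max_{|\bi|=k}L_\bi\toP0$, we conclude that
$$\sum_{|\bi|=k}u(L_\bi)\toP Y\qquad\text{and}\qquad\Phi_k(\lambda)\to e^{-\lambda Y}\quad\text{a.s.}$$
Taking expectations shows that $Y\eqD X$, and \eqref{eq:Rep} follows.

Next let
$$\Phi_{n,k}=E[e^{-X_n}|\F_k]=\prod_{|\bi|=k}\big(1-v_{n,k}(L^{(n)}_\bi)\big).$$
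Keeping finitely many factors and using \eqref{eq:Fixed}, we see that $(\Phi_{n,k}-\Phi_k(1))^+\toP0$ as $n\to\infty$. Both variables lie in $[0,1]$ and have mean $1-s$, so $\Phi_{n,k}\to\Phi_k(1)$ in $L^1$. Therefore
$$E\big[(e^{-X_n}-\Phi_k(1))^2\big]=E[e^{-2X_n}]-2E[\Phi_{n,k}\Phi_k(1)]+E[\Phi_k(1)^2]\longrightarrow\phi(2)-E[\Phi_k(1)^2].$$
As $k\to\infty$, the right side tends to zero and $\Phi_k(1)\to e^{-Y}$ in $L^2$. Thus $X_n\toP Y$.

{\it Step 5: the marks.} We first show that $\ell_n=\max_{|\bi|=j_n}L^{(n)}_\bi/a_n\toP0$. Fix $\varepsilon>0$. By Proposition \ref{P.Uniform}(a) and $u(0+)=0$, there is $\lambda_1>0$ such that, for each $k$ and all large $n$,
$$2v_{n,k}(x)-v_{n,k}(2x)\le\varepsilon v_{n,k}(x),\qquad0\le x\le\lambda_1.$$
The variable $\ell_n$ is at most the largest term in \eqref{eq:Dec}. So, on the event $\{\max_{|\bi|=k}L^{(n)}_\bi\le\lambda_1\}$,
$$E\big[(1-e^{-\ell_n})^2\,\big|\,\F_k\big]\le\sum_{|\bi|=k}\big(2v_{n,k}(L_\bi^{(n)})-v_{n,k}(2L_\bi^{(n)})\big)\le-\varepsilon\log\Phi_{n,k}.$$
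Let $n\to\infty$ and then $k\to\infty$. By \eqref{eq:Fixed} and Lemma \ref{L.Basic}, we get $\limsup_nE[(1-e^{-\ell_n})^2]\le E[1\wedge\varepsilon Y]$. As $\varepsilon$ is arbitrary, $\ell_n\toP0$.

The marks $Q^{(n)}_\bi$, $|\bi|=j_n$, are i.i.d.\ and independent of $\F_{j_n}$. Truncate them at level $K$ and bound the conditional variance of the truncated sum. This gives
$$E\left[\left.\Big|\frac{W^{(n,j_n)}}{a_n\rho_n^{j_n}}-E[Q^{(n)}]X_n\Big|\ \right|\F_{j_n}\right]\le K\sqrt{\ell_nX_n}+2X_nE\big[|Q^{(n)}|1(|Q^{(n)}|>K)\big].$$
The $X_n$ are tight and $Q^{(n)}\to Q$ in $L^1$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}]
(a) Let $c=\sup_nE[|Q^{(n)}|]$. For $k\le j_n$, the conditional Jensen inequality gives
$$E\big[1\wedge(|W^{(n,j_n)}|/\rho_n^{j_n})\big]\le E\big[1\wedge cM^{(n,k)}\big].$$
Let $n\to\infty$, using \eqref{eq:Fixed}, and then let $k\to\infty$.

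(b) Condition \eqref{eq:H} holds by Lemma \ref{L.Basic}, and (D1) holds because $\W$ is nonzero. Apply Lemma \ref{L.Core} with $s=1-E[e^{-\W}]<p$. For a subsequential limit $Y$, let $c=\lim_{x\to0}u(x)/x\in(0,\infty]$. If $c=\infty$, then \eqref{eq:Rep} and Lemma \ref{L.Basic} give $Y=\infty$ on $\{\W>0\}$, which is impossible. So $c<\infty$, and the same two facts give $Y=c\W$. The identity $u(1)=s$ forces $c=1$. All subsequential limits thus equal $\W$. Finally, Fatou's lemma gives $1=E[\W]\le\liminf1/a_n$.

(c) Suppose that $a_n\to a$ along a subsequence. By (b) with $Q^{(n)}=Q\equiv1$, we have $u_{n,j_n}(\lambda)\to1-E[e^{-\lambda a\W}]$, and the limit is $\lambda a+o(\lambda)$ as $\lambda\to0$. In Proposition \ref{P.Spine}, let $n\to\infty$. In the upper bound let also $K\to\infty$. Then divide by $\lambda$ and let $\lambda\to0$. Along the subsequence, this yields
\begin{equation}\label{eq:Squeeze}
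\lim_{K\to\infty}\limsup_nP\big(\Sigma^{(n)}_{j_n}\le K\big)\le a\le\lim_{K\to\infty}\liminf_nP\big(\eta^{*(n)}_{j_n}\le K\big).
\end{equation}
Note that $\Lambda_n(K)=E[(j_n\wedge J_n(\sigma^{(n)}))1(\sigma^{(n)}>K)]$. In the rest of this proof $V_k$, $\xi_k$, $\sigma_k$, $\eta_k$ and $\Sigma_j$ refer to $\mu_n$, and the limiting walk is written $V^\circ_k$.

{\it Necessity.} Suppose that $a_n\to1$. By \eqref{eq:Squeeze}, $q_n(K)=P(\eta^*_{j_n}>K)$ satisfies $\lim_K\limsup_nq_n(K)=0$. Let $H_k=\xi_1^++\dots+\xi_k^+\ge V_k$ and
$$\mathcal N=\#\{0\le k<j_n:\sigma_{k+1}>K+H_k\}.$$
Then $P(\mathcal N\ge1)\le q_n(K)$. As $H_k$ is nondecreasing, the number of indices counted after the first is dominated by an independent copy of $\mathcal N$. So $E[\mathcal N]\le q_n(K)(1+E[\mathcal N])$.

On the other hand, $P(H_k\ge x)\le kA_n(x)/x=k/J_n(x)$, and hence
$$\sum_{0\le k<j_n}P(H_k<x)\ge\tfrac12\big(j_n\wedge J_n(x)\big).$$
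For $\sigma>2K$ we have $J_n(\sigma-K)\ge J_n(\sigma)/2$. It follows that
$$\Lambda_n(2K)\le4E[\mathcal N]\le\frac{4q_n(K)}{1-q_n(K)}$$
whenever $q_n(K)<1$. This proves \eqref{eq:UI}.

{\it Sufficiency.} Assume \eqref{eq:UI} and fix $\varepsilon>0$. Since $V_k^\circ\to\infty$ a.s., we can choose $b\ge1$ with $P(\inf_kV^\circ_k\le-b)<\varepsilon$. We can then choose $r$ with $P(V^\circ_{r-1}>b)>1/2$. For large $n$, also $P(V_{r-1}>b)>1/2$. Let
$$\mathcal B_k=\Big\{\min_{l\le k}V_l\ge-b\Big\},\qquad\overline V_k=\max_{0\le l\le k}V_l.$$
We claim that, for $y\ge0$, $z=y+b$ and $k_0\ge0$,
\begin{equation}\label{eq:Green}
\sum_{k\ge k_0}P(V_k\le y,\ \mathcal B_k)\le4rJ_n(z)P(\overline V_{k_0}\le z).
\end{equation}
Reversing the order of the first $k$ steps shows that the $k$th term is at most $P(\mathcal G_k)$, where $\mathcal G_k=\{\overline V_k\le V_k+b,\ \overline V_k\le z\}$. Let $I_k=(\overline V_{k+r}-\overline V_k)\wedge z$. On $\mathcal G_k$ we have $I_k\ge(V_{k+r}-V_k-b)^+\wedge z$. The last variable is independent of $\mathcal G_k$, and its mean is at least $P(V_{r-1}>b)A_n(z)\ge A_n(z)/2$.

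Now sum $1_{\mathcal G_k}I_k$ over the $k\ge k_0$ in one residue class modulo $r$. The sum is at most $2z\,1(\overline V_{k_0}\le z)$. Indeed, the terms before the last $k$ with $\overline V_k\le z$ telescope to at most $z$, and the last term is at most $z$. Taking expectations and adding over the $r$ classes proves \eqref{eq:Green}.

Next put
$$\Gamma=\sum_{k_0\le k<j_n}1_{\mathcal B_k}(1\wedge e^{\eta_k}).$$
Let ${\bf e}$ be a standard exponential variable, independent of $\sigma^{(n)}$, and let $\zeta_n=(\sigma^{(n)})^++{\bf e}+b$. We have $1\wedge e^x=P({\bf e}\ge-x)$, and $\sigma_{k+1}$ is independent of $V_0,\dots,V_k$. So \eqref{eq:Green} and the trivial bound $j_n$ give, for every $K>0$,
$$E[\Gamma]\le4rE\big[(j_n\wedge J_n(\zeta_n))1(\zeta_n>K)\big]+4rJ_n(K)P(\overline V_{k_0}\le K).$$
By subadditivity and $J_n(x)\le x/A_n(1)$ for $x\ge1$, the expectation on the right is at most
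$$\Lambda_n(K_1)+E\big[(K_1+{\bf e}+b)1(\zeta_n>K)\big]/A_n(1)$$
for any $K_1>0$. The $\zeta_n$ are tight, $A_n(1)\to A(1)>0$, and $V^\circ_k\to\infty$. We can therefore choose $K_1$, then $K$, then $k_0$, so that $\limsup_nE[\Gamma]\le\varepsilon$.

For large $n$, the event $\mathcal B_{k_0}\cap\{\Gamma<1\}$ thus has probability at least $1-3\varepsilon$. On this event, if $\mathcal B_k$ holds for some $k_0\le k<j_n$, then $\eta_k<0$. Hence $V_{k+1}\ge-\eta_k>0$, and $\mathcal B_{k+1}$ holds. By induction all these events occur, so $\Sigma_{j_n}\le\Sigma_{k_0}+1$. Since $\Sigma_{k_0}$ is tight in $n$, the left side of \eqref{eq:Squeeze} is at least $1-3\varepsilon$. Therefore $a_n\to1$.

{\it The remaining assertions.} Suppose that $a_n\to1$. By (b), $\sum_{|\bi|=j_n}L^{(n)}_\bi|Q_\bi^{(n)}|\toP E[|Q|]\W$, and the means converge as well. These sums are thus uniformly integrable, and they dominate $|W^{(n,j_n)}|/\rho_n^{j_n}$. This gives convergence in $L^1$. Finally, if $E[Q]\ne0$ and $W^{(n,j_n)}/\rho_n^{j_n}\Rightarrow E[Q]\W$, then each limit point $a$ of $a_n$ satisfies $a\W\eqD\W$, so $a=1$.
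\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Size}]
It suffices to consider a subsequence along which $a_n\to a$ and $\Delta_n\to\Delta\le\infty$. By Skorokhod's theorem we may assume that $(\xi^{(n)},\sigma^{(n)})\to(\xi,\sigma)$ a.s., and we build all the walks from i.i.d.\ copies of this sequence. We use the maximal inequality for averages of i.i.d.\ variables $G_l\ge0$:
\begin{equation}\label{eq:Max}
P\Big(\sum_{l\le k}G_l>ck\ \text{ for some }k\ge1\Big)\le E[G_1]/c.
\end{equation}

(a) Let $G^{(n)}=\max\{0,\ \xi-\xi^{(n)},\ \sigma^{(n)}-\sigma^+\}$. Then $G^{(n)}\to0$ a.s. Also $G^{(n)}\le\xi^++(\sigma^{(n)})^+$, because $-\xi^{(n)}\le\sigma^{(n)}$. Apply Fatou's lemma to the nonnegative variables
$$\xi^++\big((\sigma^{(n)})^+\wedge\gamma j_n\big)-\big(G^{(n)}\wedge\gamma j_n\big),$$
which converge to $\xi^++\sigma^+$. This gives $\limsup E[G^{(n)}\wedge\gamma j_n]\le\Delta$. In particular $\Delta\ge0$.

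Let $0<c<\gamma$. By \eqref{eq:Max}, with probability at least $1-\Delta/c+o(1)$ we have $\sum_{l\le k}(G_l^{(n)}\wedge\gamma j_n)\le ck$ for all $k\le j_n$. On that event the truncation is inactive, since $cj_n<\gamma j_n$. Hence
$$\eta_k^{(n)}\le\sigma^+_{k+1}-V_k+c(k+1),\qquad k<j_n.$$
The exponentials of the right side are a.s.\ summable, by the strong law of large numbers, and they do not depend on $n$. So \eqref{eq:Squeeze} gives $a\ge1-\Delta/c$. Let $c\uparrow\gamma$.

(b) The definition of $\Delta_n$ and weak convergence give, for $y\ge0$,
\begin{equation}\label{eq:Int}
\int_y^{\gamma j_n}P(\sigma^{(n)}>x)\,dx\longrightarrow\Delta+E[(\sigma-y)^+].
\end{equation}
By uniform integrability, $E[(\xi^{(n)}-\xi)^+]\to0$. Let $c>\gamma$ and $\varepsilon>0$. By \eqref{eq:Max} and the strong law for $V_k$, there is $b>0$ such that, for large $n$, the event $\{V^{(n)}_k\le b+ck\text{ for all }k\}$ has probability at least $1-\varepsilon$. Therefore
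$$P\big(\eta^{*(n)}_{j_n}\le K\big)\le\varepsilon+\exp\Big(-\sum_{0\le k<j_n}P(\sigma^{(n)}>K+b+ck)\Big).$$
The sum is at least $c^{-1}$ times the integral in \eqref{eq:Int} with $y=K+b$. So \eqref{eq:Squeeze} gives $a\le\varepsilon+e^{-\Delta/c}$. Let $\varepsilon\downarrow0$ and $c\downarrow\gamma$.

(c) By (b), we need only a lower bound, and we may assume that $\Delta<\infty$. Now $E[|\xi^{(n)}-\xi|]\to0$. Let $0<c<c'<\gamma$ and $\varepsilon\in(0,1)$. As in (b), there is $b$ such that, for large $n$, the event $\{V^{(n)}_k\ge c'k-b\text{ for all }k\}$ has probability at least $1-\varepsilon$.

Choose $K>c$ so large that $p_{n,k}=P(\sigma^{(n)}>K+ck)\le\varepsilon$ for all $n$ and $k$. If the event above occurs and $\sigma^{(n)}_{k+1}\le K+ck$ for all $k<j_n$, then $\Sigma^{(n)}_{j_n}\le e^{K+b}/(1-e^{c-c'})$. The second condition has probability
$$\prod_{0\le k<j_n}(1-p_{n,k})\ge\exp\Big(-\frac1{1-\varepsilon}\sum_{0\le k<j_n}p_{n,k}\Big).$$
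For large $n$, the sum is at most $c^{-1}$ times the integral in \eqref{eq:Int} with $y=K-c$. Hence \eqref{eq:Squeeze} gives
$$a\ge\exp\Big(-\frac{\Delta+E[(\sigma-K+c)^+]}{c(1-\varepsilon)}\Big)-\varepsilon.$$
Let $K\to\infty$, $\varepsilon\downarrow0$ and $c\uparrow\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Main}]
(a) Let $j_n'=j_n$ if $j_n$ is finite. Otherwise choose a finite $j_n'\ge n$ so large that $P(|M^{(n,j'_n)}-M^{(n,\infty)}|>1/n)<1/n$ and
$$\Lambda_n'(K)\ge\tfrac12(\Lambda_n(K)\wedge1),\qquad K=1,\dots,n,$$
where $\Lambda'_n$ is defined with $j_n'$. Then \eqref{eq:UI} holds for $j_n$ if and only if it holds for $j_n'$. By Theorem \ref{T.Main}, this is equivalent to $M^{(n,j_n)}\toP\W$. Since $E[M^{(n,j_n)}]\le1=E[\W]$, it is also equivalent to convergence in $L^1$.

If \eqref{eq:UI} holds for $j_n$, it holds for every smaller sequence of depths tending to infinity. So Theorem \ref{T.Main}(c) and a diagonal argument give
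\begin{equation}\label{eq:Sup}
\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{k\le j\le j_n,\ j<\infty}E\Big[\Big|\frac{W^{(n,j)}}{\rho_n^j}-E[Q]\W\Big|\Big]=0.
\end{equation}
Take $Q^{(n)}=Q\equiv1$, and use \eqref{eq:Fixed} and the fact that $M^{(j)}\to\W$ in $L^1$. This gives $\sup_{j\le j_n}E[|M^{(n,j)}-M^{(j)}|]\to0$. The difference $M^{(n,j)}-M^{(j)}$ is a martingale in $j$, so Doob's inequality completes the proof of (a).

(b) The variable $R^{(n,j_n)}/b_n$ is the average of the $W^{(n,j)}/\rho_n^j$ with weights $\rho_n^j/b_n$. These variables are bounded in $L^1$. As $\rho\ge1$, we have $b_n\to\infty$, so the weight of each fixed $j$ tends to zero. Now apply \eqref{eq:Sup}.
\end{proof}

\subsection{Convergence when the martingale limit vanishes}

We use the following case of \cite[Theorem 3.1]{ABM}. Assume \eqref{eq:NT}, that $m(\beta)>1$ for all $\beta\in[0,1)$, and that $m(\theta)<\infty$ for some $\theta\in[0,1)$. If \eqref{eq:Hom} has a nonzero, finite, nonnegative solution, then its law is unique up to scale.

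\begin{proof}[Proof of Theorem \ref{T.SH}]
The hypotheses give $E[\xi^+]<\infty$ and $E[\xi]\ge0$, and $\xi$ is not a.s.\ zero. So \eqref{eq:H} holds. Jensen's inequality gives $m(\beta)=E[e^{(1-\beta)\xi}]>1$ for $\beta\in[0,1)$.

Fix $s\in(0,p)$. The constant sequence $\mu_n=\mu$ satisfies (D2), so Lemma \ref{L.Core} produces a nonzero solution $\Y$. By the uniqueness theorem, exactly one solution law has $u(1)=s$. By \eqref{eq:Rep}, $\Y$ is the limit of $\sum_{|\bi|=k}u(L_\bi)$, which is the endogenous solution of \cite[Theorem 6.2]{ABM}.

(a) Lemma \ref{L.Core} applies. Every subsequential limit has the same function $u$, and therefore equals $\Y$ a.s.\ by \eqref{eq:Rep}.

(b) For $\varepsilon\in(0,1)$ and $r\ge1$, consider the normalized weights
$$T_i^{\varepsilon,r}=(1-\varepsilon)T_i+\frac\varepsilon r1(i\le r).$$
With $Q$ and $\rho$ unchanged, they define a law at distance at most $2\rho\varepsilon$ from $\mu$. Let $M^{(j)}_{\varepsilon,r}$ be their martingale. For fixed $\varepsilon$ and $j$, as $r\to\infty$,
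$$M^{(j)}_{\varepsilon,r}\longrightarrow G_{\varepsilon,j}=(1-\varepsilon)^jM^{(j)}+\varepsilon\sum_{k<j}(1-\varepsilon)^kM^{(k)}\qquad\text{in }L^1.$$
This follows by induction on $j$. Indeed, decompose at the root and replace the martingale of the $i$th subtree by its limit $G_{\varepsilon,j,i}$. The law of large numbers gives $r^{-1}\sum_{i\le r}G_{\varepsilon,j,i}\to1$ in $L^1$, and $G_{\varepsilon,j+1}=(1-\varepsilon)\sum_iT_iG_{\varepsilon,j,i}+\varepsilon$.

For $n\ge2$, define $\mu_n$ by taking $\varepsilon=n^{-1/2}$ and $r$ so large that $E[|M^{(n)}_{\varepsilon,r}-G_{\varepsilon,n}|]\le1/n$. Since $\sqrt n(1-n^{-1/2})^n\to0$,
$$\sqrt n\,M^{(n,n)}\toP R=\sum_{k\ge0}M^{(k)}\in[1,\infty).$$
If $M^{(n,n)}/a_n\Rightarrow\Y$, then $\Y\eqD cR$ for some $c\in(0,\infty)$, so $R$ solves \eqref{eq:Hom}. But $R=1+\sum_iT_iR_i$ for i.i.d.\ copies $R_i$ independent of the $T_i$. This would give $R\eqD R+1$, which is impossible.
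\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{T.Tree}]
Move the weight of each node to the edges leading to its children, and multiply its mark by that weight. The subtree of each child of the root then becomes a weighted branching process with generic vector \eqref{eq:Tree}. Therefore
$$\widehat W^{(n,j+1)}=\sum_{r=1}^{N_\emptyset^{(n)}}W_r^{(n,j)},$$
where the summands are i.i.d.\ copies of the variable $W^{(n,j)}$ built from $\mu_n$, independent of $N_\emptyset^{(n)}$. Apply Theorem \ref{T.Main}(b) or Theorem \ref{T.SH}(a) to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.CM}]
By the strong law of large numbers, for almost every degree sequence the root law and the offspring law converge pointwise, together with their means. They therefore converge in $d_1$. Take $Q\equiv C\equiv1$. Since $\sum_i|1(N^{(n)}\ge i)-1(N\ge i)|=|N^{(n)}-N|$, we get $d_1(\mu_n,\mu)\to0$. Moreover $\xi=\log\rho>0$ and $m_n(0)=\rho_n\to\rho$. So Theorem \ref{T.SH}(a) applies, and (a) follows from Theorem \ref{T.Tree}.

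If $E[D^2\log^+D]<\infty$, then $P(\W>0)>0$, and the strong law also gives $E[N^{(n)}\log^+N^{(n)}]\to E[N\log^+N]<\infty$. So $S^{(n)}\log^+S^{(n)}$ is uniformly integrable, and \eqref{eq:UI} holds with $j_n=\infty$. Couple the roots so that they have the same number of children with probability tending to one, and apply Corollary \ref{C.Main}(a) to the subtree of each child. Since $\rho_n^*\to\rho^*$ and $\sup_jM^{(j)}<\infty$ a.s., this proves (b).
\end{proof}

\end{document}
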